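\documentclass[preprint,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\mathop{\mathrm{avg}}}

\begin{document}

\begin{center}
{\bf Multiqubit Quantum Teleportation across Every Bipartition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{Abstract\\
For all large $n$ we construct $2n$-qubit states that teleport $n-2$
qubits perfectly, whichever $n$ of the qubits are given to the sender.
We prove that no $2n$-qubit state, pure or mixed, does this for $n-1$
qubits, even approximately and on average over the bipartitions. The
construction also settles an open threshold case for the purities of
half-system reduced states.}

PACS numbers: {03.65.Ud, 03.67.Ac}

\section{Introduction}

In quantum teleportation Alice and Bob consume a shared entangled
state in order to move an unknown state from one laboratory to the
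other by local operations and classical communication (LOCC). Bennett
{\it et al.} \cite{Bennett} showed that one Bell pair carries one
qubit. GHZ and W-type states do the same \cite{one}, and several
four-qubit states carry two qubits \cite{two}. For $n$-qubit
teleportation, Ref.~\cite{Chen} characterizes the suitable $2n$-qubit
channels, and Zhao, Li, Li-Jost and Fei \cite{Zhao} give a class of
such channels that generalizes the four- and six-qubit cluster states.
These resources are designed for one prescribed division of the
qubits between Alice and Bob.

If the state is prepared before the division is known, it has to work
across every balanced cut, that is, every division into two sets of
$n$ qubits. Let $K(n)$ be the largest number of qubits that a single
$2n$-qubit state can teleport perfectly across every balanced cut. The
protocol may depend on the cut. One has $K(n)=n$ precisely when an
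absolutely maximally entangled state exists \cite{Helwig}, which
happens only for $n=1$ and $n=3$ \cite{AME}. Ref.~\cite{ZNSZ} asks
how many cuts can be maximally entangled, and
Refs.~\cite{ZHZ1,ZHZ2} prove that the optimal fraction tends to
$\prod_{j\geq1}(1-4^{-j})\approx0.6885$. Thus $n$-qubit teleportation
fails on at least about $31\%$ of the cuts of any large resource.
Refs.~\cite{Guo,ZHZ2} study approximate versions in terms of purity.
In the other direction, random states are highly entangled across all
cuts \cite{HLW}, and the standard norm estimate for Gaussian matrices
\cite{DS} gives $K(n)\geq n-3$ for large $n$. These results leave
three possible values, $n-3$, $n-2$ and $n-1$.

In this paper, we prove that
\begin{equation}\label{main}
K(n)=n-2\qquad\mbox{for all sufficiently large }n.
\end{equation}
Both inequalities are borderline for the known methods. Teleporting
$n-2$ qubits requires the eigenvalues of all $n$-qubit reduced states
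to be at most $4/2^n$. This is exactly the limiting spectral edge of a
random state \cite{Nechita}, so we have to improve on random states on
all cuts at once. Teleporting $n-1$ qubits requires purities at most
$2/2^n$. This is exactly the asymptotic minimum found in
Ref.~\cite{ZHZ2}, where it is left open whether all cuts can meet it.
We show that they can, and we exclude $n-1$ qubits by a bound on the
third moment instead.

\section{three-qubit teleportation}

We begin with a criterion and apply it to six-qubit resources. Suppose
that Alice holds the set $S$ of qubits of a pure state $|\psi\rangle$
and Bob holds the complement $S^c$. Let $\rho_S$ be the reduced state
and $\lambda(S)$ its largest eigenvalue. Perfect teleportation of $k$
qubits, with unit fidelity and unit probability, is possible if and
only if \cite{Nielsen,Gour}
\begin{equation}\label{crit}
\lambda(S)\leq2^{-k}.
\end{equation}
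Indeed, under Eq.~(\ref{crit}) the spectrum of $\rho_S$ is majorized
by the uniform distribution on $2^k$ points. By Nielsen's theorem
\cite{Nielsen}, Alice and Bob can turn $|\psi\rangle$ into $k$ Bell
pairs with certainty, and then use the protocol of
Ref.~\cite{Bennett}.

We shall need the converse in a quantitative form. Let $F_k(S)$ be the
entanglement fidelity of an LOCC protocol for teleporting $k$ qubits.
This is the squared fidelity of its output with a maximally entangled
state $|\Phi\rangle$ of Schmidt rank $2^k$, when Alice prepares
$|\Phi\rangle$ and teleports one half. Writing $(\cdot)_+$ for the
positive part, we have
\begin{equation}\label{fid}
F_k(S)\leq1-e_k(S)^2,\qquad e_k(S)=\tr\,(\rho_S-2^{-k}I)_+ .
\end{equation}
To see this, measure all discarded systems, so that the output is a
pure state $|\phi_b\rangle$ with probability $p_b$. The sum of the $l$
largest eigenvalues of the reduced state cannot decrease on average
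under LOCC \cite{Vidal}. For $|\phi_b\rangle$ this sum exceeds
$l2^{-k}$ by at most the trace distance
$(1-|\langle\Phi|\phi_b\rangle|^2)^{1/2}$. Let $l$ be the number of
eigenvalues of $\rho_S$ above $2^{-k}$. Concavity of the square root
gives $e_k(S)\leq\sqrt{1-F_k(S)}$, which is Eq.~(\ref{fid}).

The six-qubit states of Ref.~\cite{Zhao} have $\lambda(S)=1/8$ for
$S=\{A_1,A_2,A_3\}$ and teleport three qubits across this cut. However,
the qubits $A_1$ and $B_1$ agree in every term of their expansion in
the computational basis. For $S=\{A_1,B_1,A_2\}$ the rank of $\rho_S$
is therefore at most four, and three-qubit teleportation fails. The
six-qubit absolutely maximally entangled state has $\lambda(S)=1/8$
for all twenty triples, so $K(3)=3$. No larger system has such a state.
But for $k<n$, Eq.~(\ref{crit}) does not require a flat spectrum, and
we now use this freedom.

\section{multiqubit quantum teleportation}

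Let $D=2^n$. The resource shared by Alice and Bob is the $2n$-qubit
state with real amplitudes
\begin{equation}\label{xi}
|\xi\rangle=\frac{h+\varepsilon y}{\|h+\varepsilon y\|},
\qquad\varepsilon=D^{-1/100},
\end{equation}
where $h$ is a standard Gaussian vector and $y$ is an independent
random vector defined below. We shall prove that, with probability
tending to one,
\begin{equation}\label{edge}
\lambda(S)\leq2^{-(n-2)}\left(1-2^{-0.46n}\right)
\qquad\mbox{for all }|S|=n.
\end{equation}
By Eq.~(\ref{crit}), $|\xi\rangle$ then teleports $n-2$ qubits
perfectly across every balanced cut. Tracing out a qubit at most
doubles the largest eigenvalue. Hence the same state teleports
$\min\{|S|,|S^c|\}-2$ qubits across every cut for which this number is
positive.

The vector $y$ is also useful for an odd number of qubits, so we
define it for $N=2n+\nu$ qubits with $\nu\in\{0,1\}$. Put
$D'=2^{n+\nu}$. For $x\in(\mathbb{R}^2)^{\otimes N}$ and $|S|=n$, let
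$x_S$ be the $D\times D'$ matrix of coefficients of $x$ whose rows are
labelled by the bits in $S$, and let
\[
m_j(x,S)=D^{-1}(D')^{-j}\,\tr\,(x_Sx_S^{T})^j .
\]
Take independent standard Gaussian vectors $g_1,g_2,g_3$. For each
$n$-set $U$ define $z^U$ by $(z^U)_U=(g_1)_U(g_2)_U^T(g_3)_U$, and set
\begin{equation}\label{seed}
g=\frac{g_1+g_2+g_3}{\sqrt3},\qquad
z=6^{-N/2}\sum_{|U|=n}z^U,\qquad
x=g-\eta z,\qquad y=2^{N/2}\frac{x}{\|x\|},
\end{equation}
with $\eta=n^{-2}$. If the three $g_i$ were equal, $z$ would point
along the gradient of the average purity, the potential studied in
Ref.~\cite{Facchi}. So $x$ is a decoupled gradient step away from a
random state.

Let $\mu_j=\E\,m_j(g,S)$ be the Wishart moments. It is standard that
$\mu_1=1$ and $\mu_2=1+2^{-\nu}+1/D'$, and that
$\mu_j=\mathrm{Cat}_j+O(1/D)$ for $\nu=0$, where $\mathrm{Cat}_j$ is
the Catalan number. We claim that, with probability tending to one,
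\begin{equation}\label{mom}
m_1(y,S)=1,\qquad m_2(y,S)\leq1+2^{-\nu}-\gamma,\qquad
m_j(y,S)=\mu_j+O\big((3/4)^n\big)
\end{equation}
for all $|S|=n$ and $j\leq100$, where
\[
\gamma=\frac{(3/4)^n}{20n^3}.
\]
Since $j\leq100$, all implied constants are absolute. The construction
works because the gain $(3/4)^n$ is exponentially larger than
$2^{-n/2}$, the scale on which we can control the fluctuations of
matrix norms. We first prove Eq.~(\ref{mom}) and then deduce
Eq.~(\ref{edge}).

{\it Tensor networks.} Define three tensors with legs $0,1,2,3$, each
leg carrying one bit:
\[
p=\delta_{i_0i_1}\delta_{i_2i_3},\qquad
q=\delta_{i_0i_3}\delta_{i_1i_2},\qquad t=(p+q)/\sqrt6 .
\]
Then $z$ is obtained by contracting $g_1,g_2,g_3$ with legs $1,2,3$ of
\[
T=6^{-N/2}\sum_{|U|=n}p^{\otimes U}\otimes q^{\otimes U^c}.
\]
Entrywise we have $0\leq T\leq t^{\otimes N}$. Replacing $T$ by
$t^{\otimes N}$ can therefore only increase the network values and
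operator norms below.

A division of the legs into inputs and outputs turns a tensor into a
matrix. Contracting the same three legs of $p$ with $p$, or of $q$
with $q$, gives $2I$, while $p$ with $q$ gives $I$. For a $2|2$
division, at most one of $p,q$ is the matrix
$\Omega=(|00\rangle+|11\rangle)(\langle00|+\langle11|)$, of norm $2$.
Otherwise they are the identity $I$ or the swap $F$. Using the
triangle inequality for the last column, we get these upper bounds on
the operator norms:
\begin{equation}\label{norms}
\begin{array}{c|ccc}
 &\quad0|4\quad&\quad1|3\quad&\quad2|2\quad\\ \hline
t&\sqrt2&1&\sqrt{3/2}\\
T&2^{N/2}&1&\Lambda
\end{array}
\end{equation}
Here $\Lambda=2(4/3)^n\geq6^{-N/2}\,2^N\,2^{n+\nu}$. The two-leg
tensor $\delta$ on one bit has norm $\sqrt2$ for the division $0|2$
and norm $1$ for $1|1$.

We use the following {\it ordering bound}. Order the vertices of a
closed tensor network in which no edge joins a vertex to itself.
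Regard each tensor as a matrix from its backward legs to its forward
legs. The value of the network is the composition of these matrices,
tensored with identities. It is thus at most the product of their
norms.

{\it Mean values.} We expand $\E\,m_j(x,S)$ by Wick's theorem. The
$2j$ factors $x$ are vertices $1,\ldots,2j$ on a circle. Each vertex
has an outer leg. It is either linear, with the tensor $\delta$ and
one inner leg, or cubic, with the tensor $T$ and the inner legs
$1,2,3$. A diagram $\Gamma$ is a choice of vertex types together with
a perfect matching of the inner legs that joins no vertex to itself.
Two vertices are neighbours if this matching joins them. The outer
legs are joined as $(2,3),(4,5),\ldots,(2j,1)$ on the qubits in $S$,
and as $(1,2),(3,4),\ldots,(2j-1,2j)$ on the other qubits. Then
\begin{equation}\label{wick}
\E\,m_j(x,S)=\sum_\Gamma w(\Gamma)\,(-\eta)^{k(\Gamma)}\,V(\Gamma).
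\end{equation}
Here $k(\Gamma)$ is the number of cubic vertices, and $V(\Gamma)\geq0$
is the network value times $D^{-1}(D')^{-j}$. The weight $w(\Gamma)$
is a product over the matching. An edge contributes $1$ between two
linear vertices, and $1/\sqrt3$ between a linear and a cubic vertex.
Between two cubic vertices it contributes $1$ if the leg labels agree
and $0$ otherwise.

Let $a(\Gamma)$ and $b(\Gamma)$ be the values of the one-qubit
networks, with $t$ at the cubic vertices, for a qubit inside and
outside $S$ respectively. Then
\begin{equation}\label{factor}
V(\Gamma)\leq D^{-1}(D')^{-j}a(\Gamma)^nb(\Gamma)^{n+\nu}
=O\big(\kappa(\Gamma)^n\big),\qquad
\kappa(\Gamma)=2^{-j-1}a(\Gamma)b(\Gamma).
\end{equation}
Call $\Gamma$ paired if every vertex has exactly one neighbour. We
show that
\begin{eqnarray}
\kappa(\Gamma)&\leq&1\quad\mbox{for every diagram},\label{k1}\\
\kappa(\Gamma)&\leq&3/4\quad\mbox{if $\Gamma$ is not paired and }
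w(\Gamma)\neq0.\label{k2}
\end{eqnarray}

For Eq.~(\ref{k1}), apply the ordering bound to both one-qubit
networks with the order $1,\ldots,2j$. At each of the vertices
$2,\ldots,2j-1$, the outer leg points forward in one network and
backward in the other. The two numbers of backward legs thus differ by
one, and the product of the two norms is at most $\sqrt2$. At the
vertices $1$ and $2j$ the product is $2$. Hence
$ab\leq4(\sqrt2)^{2j-2}=2^{j+1}$.

For Eq.~(\ref{k2}), take a cubic vertex $u$ with more than one
neighbour. We construct diagrams $\Gamma_1,\Gamma_2$ on the same
circle such that
\begin{equation}\label{split}
a(\Gamma)=\alpha\,a(\Gamma_1)+\beta\,a(\Gamma_2),\qquad
b(\Gamma)=\alpha\,b(\Gamma_1)+\beta\,b(\Gamma_2).
\end{equation}
If $u$ has three neighbours, replace its tensor by $p$ or by $q$. This
makes $u$ linear and joins two distinct former neighbours by an edge.
We get Eq.~(\ref{split}) with $\alpha=\beta=1/\sqrt6$.

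Otherwise $u$ is joined by exactly two edges to a cubic vertex $v$.
The remaining inner legs of $u$ and $v$ have the same label, so they
end at two different vertices. Contracting the two common edges gives
a four-leg tensor, namely $(4\Omega+I)/6$ if the remaining label is
$1$ or $3$, and $(I+F)/3$ if it is $2$. Each of $\Omega,I,F$ is a
pairing of the four legs and yields a diagram in which $u$ and $v$ are
linear. We get Eq.~(\ref{split}) with $(\alpha,\beta)=(2/3,1/6)$ or
$(1/3,1/3)$.

In all cases $\Gamma_1$ and $\Gamma_2$ differ only in how four wire
ends are paired. Expand all other tensors $t$ into $p$ and $q$. Each
term is then a fixed positive coefficient times $2$ to the number of
closed loops, and changing the pairing changes this number by at most
one. So $1/2\leq a(\Gamma_1)/a(\Gamma_2)\leq2$. By Eq.~(\ref{k1}),
$b(\Gamma_i)\leq2^{j+1}/a(\Gamma_i)$, and therefore
\[
\kappa(\Gamma)\leq\alpha^2+\beta^2+\tfrac52\alpha\beta .
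\]
The three choices of $(\alpha,\beta)$ give $3/4$, $3/4$ and $1/2$.
This proves Eq.~(\ref{k2}).

The contractions of $p$ and $q$ listed above show that
$\E\,zz^T=\sigma^2I$ with $\sigma^2\leq1$. The paired diagrams thus
sum to the moment of a Gaussian vector with covariance $sI$, where
$s=1+\eta^2\sigma^2$. All diagrams are paired when $j=1$.
Eqs.~(\ref{wick}), (\ref{factor}) and (\ref{k2}) give
\begin{equation}\label{mean}
\E\,m_1(x,S)=s,\qquad\E\,m_j(x,S)=s^j\mu_j+O\big((3/4)^n\big).
\end{equation}

For $j=2$ we need the sign of the correction. The unpaired diagrams
with $k(\Gamma)\geq2$ contribute $O(\eta^2(3/4)^n)$, and those with
$k(\Gamma)=1$ contribute nonpositive terms. Among the latter, take the
one in which legs $1,2,3$ of the cubic vertex $1$ end at the vertices
$4,3,2$. Its weight is $3^{-3/2}$. Since
$\langle p,p\rangle=\langle q,q\rangle=4$ and $\langle p,q\rangle=2$,
sorting the sets $U$ by $l=|S\setminus U|$ gives
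\[
V(\Gamma)=\frac{\langle T,\,p^{\otimes S}\otimes q^{\otimes S^c}\rangle}{D(D')^2}
=\frac{6^{-\nu/2}}{3^n}\sum_{l=0}^n\binom nl\binom{n+\nu}l4^{-l}
\geq\frac{(3/4)^n}{\sqrt6\,(n+1)} .
\]
The last step is the Cauchy--Schwarz inequality for
$\sum_l\binom nl2^{-l}=(3/2)^n$. As $3^{3/2}\sqrt6<13$ and
$\eta=n^{-2}$, for large $n$ we obtain
\begin{equation}\label{gain}
\E\,m_2(x,S)\leq s^2\mu_2-\frac{(3/4)^n}{13n^3}.
\end{equation}

{\it Fluctuations.} The variance of $m_j(x,S)$ is a sum over a bounded
number of diagrams on two circles, each having an edge between the
circles. The coefficients have modulus at most one. Let such an edge
join $u$ on the first circle to $v$ on the second. Order the vertices
by going round the first circle so as to end at $u$, and then round
the second circle starting at $v$. We apply the ordering bound to the
full $N$-qubit network.

The first and last vertices have norm at most $2^{N/2}\leq D'$. At $u$
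the whole outer leg points backward and some inner leg points forward,
and at $v$ the reverse holds. By Eq.~(\ref{norms}) both have norm at
most $\Lambda$. At each of the other $4j-4$ vertices, the outer leg
points one way on $S$ and the other way on $S^c$. As in the proof of
Eq.~(\ref{k1}), each of $n$ pairs of qubits contributes at most
$\sqrt2$ to its norm. So does the extra qubit if $\nu=1$, and the norm
is at most $\sqrt{D'}$. The network value is therefore at most
$\Lambda^2(D')^{2j}$, and
\begin{equation}\label{var}
\mathrm{Var}\;m_j(x,S)=O(\Lambda^2/D^2)=O\big((2/3)^{2n}\big).
\end{equation}

A polynomial $P$ of degree at most $d$ in Gaussian variables satisfies
the hypercontractive inequality
$\|P\|_{L^r}\leq(r-1)^{d/2}\|P\|_{L^2}$ for $r\geq2$ \cite{Janson}.
Take $P=m_j-\E\,m_j$, $d=6j$ and $r=2n$. By Markov's inequality,
$|P|\leq4(2n)^{3j}\|P\|_{L^2}$ except with probability $16^{-n}$.
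There are fewer than $100\cdot2^N$ pairs $(j,S)$. With probability
tending to one, all the $m_j(x,S)$ are thus within
$O(n^{300}(2/3)^n)=o(\gamma)$ of their means. Finally
$m_j(y,S)=m_j(x,S)/m_1(x,S)^j$, while $s\to1$ and $1/D'=o(\gamma)$.
Eqs.~(\ref{mean}) and (\ref{gain}) now give Eq.~(\ref{mom}).

{\it The largest eigenvalue.} Let $\nu=0$ and fix $y$ satisfying
Eq.~(\ref{mom}). For a given $S$ write $L=y_S/\sqrt D$,
$G=h_S/\sqrt D$ and $m_j=m_j(y,S)$. We adapt the Gaussian comparison
proof of $\E\|G\|\leq2$, see Ref.~\cite{DS}. With independent standard
Gaussian vectors $h_1,h_2\in\mathbb{R}^D$, consider the processes
\[
u^TGv+\varepsilon u^TLv\qquad\mbox{and}\qquad
(h_1^Tu+h_2^Tv)/\sqrt D+\varepsilon u^TLv ,
\]
indexed by unit vectors $u,v\in\mathbb{R}^D$. They have equal means.
The increments of the first have no larger variance, because
$\|uv^T-u'v'^T\|_{\rm HS}^2\leq\|u-u'\|^2+\|v-v'\|^2$. Under these two
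conditions, the Sudakov--Fernique inequality \cite{AT} bounds the
expected supremum of the first process by that of the second.

Put $w=(u,v)$, $\zeta=(h_1,h_2)/\sqrt D$ and
$\hat L=\left(\begin{smallmatrix}0&L\\L^T&0\end{smallmatrix}\right)$.
For $\omega>\varepsilon\|L\|$, the second process equals
\[
\omega+\zeta^Tw-\tfrac12w^T(\omega-\varepsilon\hat L)w
\;\leq\;\omega+\tfrac12\zeta^T(\omega-\varepsilon\hat L)^{-1}\zeta .
\]
Taking expectations and expanding the inverse, we find
\begin{equation}\label{SF}
\E\|G+\varepsilon L\|\leq\omega+\sum_{j\geq0}
\frac{\varepsilon^{2j}m_j}{\omega^{2j+1}} .
\end{equation}
Choose $\omega=(1+2\varepsilon^2)/\sqrt{1+\varepsilon^2}\geq1$. This
is allowed, since $\|L\|^{200}\leq Dm_{100}=O(D)$ gives
$\varepsilon\|L\|\to0$. If every $m_j$ were $\mathrm{Cat}_j$, the
series would be the smaller root of $\varepsilon^2Z^2-\omega Z+1=0$,
which is $Z=1/\sqrt{1+\varepsilon^2}$. The right side of
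Eq.~(\ref{SF}) would then be $2\sqrt{1+\varepsilon^2}$.

We compare the two series using Eq.~(\ref{mom}). The terms $j=0,1$
agree. The term $j=2$ is smaller by at least
$\varepsilon^4\gamma/\omega^5$. The terms $3\leq j<100$ differ by
$O(\varepsilon^6(3/4)^n)$. The terms $j\geq100$ sum to
$O(\varepsilon^{200})=O(D^{-2})$, because
$m_j\leq\|L\|^{2j-200}m_{100}$. Both errors are
$o(\varepsilon^4\gamma)$, so uniformly in $S$
\[
\E\|G+\varepsilon L\|\leq2\sqrt{1+\varepsilon^2}
-(1-o(1))\,\varepsilon^4\gamma .
\]

The norm is a $D^{-1/2}$-Lipschitz function of $h$. By Gaussian
concentration \cite{DS}, it exceeds its mean by $nD^{-1/2}$ with
probability at most $e^{-n^2/2}$. This is small enough for a union
bound over all $S$. Also $\|h+\varepsilon y\|^2/D^2$ has mean
$1+\varepsilon^2$ and variance $O(D^{-2})$, so it is at least
$1+\varepsilon^2-n/D$ with probability tending to one. Since
$0.04+\log_2(4/3)<0.456$, both $nD^{-1/2}$ and $2^{-0.46n}$ are
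$o(\varepsilon^4\gamma)$. Therefore, for all $S$ simultaneously,
\[
\lambda(S)=\frac{D\,\|G+\varepsilon L\|^2}{\|h+\varepsilon y\|^2}
\leq\frac4D\left(1-(1-o(1))\,\varepsilon^4\gamma\right).
\]
This proves Eq.~(\ref{edge}), and $K(n)\geq n-2$ for large $n$.

The vector $y$ by itself answers a question on purities.
Ref.~\cite{ZHZ2}, Sec.~3.2, shows that for large $N=2n+\nu$ the bound
$2^n\tr\rho_S^2-1\leq\epsilon$ can hold for all $n$-sets if the fixed
tolerance $\epsilon$ exceeds $2^{-\nu}$, and cannot if
$\epsilon<2^{-\nu}$. The case $\epsilon=2^{-\nu}$ is left open there.
For the state $y/\|y\|$ we have $2^n\tr\rho_S^2=m_2(y,S)$, so
\begin{equation}\label{purity}
2^n\tr\rho_S^2-1\leq2^{-\nu}-\frac{(3/4)^n}{20n^3}
\qquad\mbox{for all }|S|=n .
\end{equation}
Thus all cuts can meet the threshold tolerance, for every large $N$ of
either parity.

\section{optimality of the resource}

Now we show that one more qubit is impossible. There are absolute
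constants $r$ and $c>0$ with the following property. For $n\geq r$,
any pure or mixed $2n$-qubit resource, and any choice of an LOCC
protocol for each balanced cut,
\begin{equation}\label{nogo}
\avg_{|S|=n}F_{n-1}(S)\leq1-c .
\end{equation}
For fixed protocols the left side is linear in the resource, so it
suffices to treat a pure state $|\psi\rangle$.

Let $\tau$ be the trace on all $2n$ qubits, normalized by $\tau(I)=1$.
For any set $S$ put
\[
X_S=2^{|S|}\rho_S\otimes I_{S^c}
=\sum_{P}\langle\psi|P|\psi\rangle\,P,\qquad Y_S=X_S-I,
\]
where $P$ runs over the Pauli strings supported in $S$. Then
$\tau(X_S)=1$ and $\tau(Y_SY_{S'})=\tau(Y_{S\cap S'}^2)$. For an
operator $O$ supported in $S$ we have
$\langle\psi|O|\psi\rangle=\tau(X_SO)$. Let
$\mathcal{E}_i(O)=\frac14\sum_{a=0}^3\sigma_i^{(a)}O\sigma_i^{(a)}$,
where $\sigma_i^{(0)}=I$ and the other $\sigma_i^{(a)}$ are the Pauli
operators on qubit $i$. Then
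\begin{equation}\label{PP}
\mathcal{E}_i(X_S)=X_{S\setminus i},\qquad
O\leq4\,\mathcal{E}_i(O)\quad\mbox{for }O\geq0 .
\end{equation}
The second relation, an elementary case of the Pimsner--Popa
inequality \cite{PP}, follows by keeping only the term $a=0$.

Divide the qubits into sets $A,M,B$ with $|M|=2r$ and $|A|=|B|=n-r$.
For $|\ell|\leq r$ let $\mathcal{S}_\ell$ consist of the sets $A\cup R$
and $B\cup R$ with $R\subseteq M$ and $|R|=r+\ell$. Write $\E_\ell$
for the average over $\mathcal{S}_\ell$. Complementation maps
$\mathcal{S}_\ell$ onto $\mathcal{S}_{-\ell}$. Deleting a random qubit
of $S\cap M$ turns a uniform $S\in\mathcal{S}_\ell$ into a uniform
member of $\mathcal{S}_{\ell-1}$.

Eq.~(\ref{nogo}) rests on a third-moment bound: there are $r$ and
$c_0>0$ such that
\begin{equation}\label{third}
\E_0\,\tau(X_S^3)\geq4+c_0
\end{equation}
for all $n\geq r$, all pure states and all such divisions. Suppose
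this is false. Then there is a sequence of states and divisions with
$r\to\infty$ and $\E_0\tau(X_S^3)\leq4+o(1)$. We show that the reduced
states must then be nearly proportional to projectors, and that the
ranks of these projectors are incompatible. The first step analyzes
near equality in the mean-purity bound of Ref.~\cite{ZHZ2}, which also
uses random deletions. Projector relations for reduced states were
used against absolutely maximally entangled states in
Ref.~\cite{HGS}.

{\it Purities.} Let $H(\ell)=\E_\ell\tau(X_S^2)$. By the Pauli
expansion, $H$ is nondecreasing and at least one. Complementary reduced
states have the same nonzero eigenvalues, so $H(\ell)=4^\ell H(-\ell)$.
The Cauchy--Schwarz inequality gives $H(0)^2\leq\E_0\tau(X_S^3)$, hence
$H(0)\leq2+o(1)$. Thus each $H(\ell)$ is bounded along the sequence,
and we pass to a subsequence on which all of them converge. Define
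\[
f(\ell)=4^{-\ell}(H(\ell)-1)=H(-\ell)-4^{-\ell},\qquad
\Delta_S=Y_S-4\avg_{i\in S\cap M}Y_{S\setminus i}.
\]
Expanding the square gives
\begin{equation}\label{convex}
\E_\ell\tau(\Delta_S^2)=4^\ell\,[f(\ell)-2f(\ell-1)+f(\ell-2)]
+\frac{16\,[H(\ell-1)-H(\ell-2)]}{r+\ell}.
\end{equation}
The last term tends to zero, so the limit of $f$ is convex on the
integers. It is bounded for $\ell\geq0$, and hence nonincreasing. It
also satisfies $f(0)\leq1$ and $f(\ell)\geq1-4^{-\ell}$. Therefore it
equals one for all $\ell\geq0$. Using $H(\ell)=4^\ell H(-\ell)$ and
Eq.~(\ref{convex}), we obtain for every fixed integer $\ell$
\begin{equation}\label{rigid}
H(\ell)\to1+4^\ell,\qquad\E_\ell\tau(\Delta_S^2)\to0 .
\end{equation}

{\it Flat spectra.} For $S\in\mathcal{S}_\ell$ let
\[
d(S)=\tau\big(X_S\,|X_S-1-4^\ell|\big)
=\sum_i\lambda_i\,\big|2^{n+\ell}\lambda_i-1-4^\ell\big| ,
\]
where the $\lambda_i$ are the eigenvalues of $\rho_S$. The second form
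shows that $d(S^c)=4^{-\ell}d(S)$. Our assumption and
Eq.~(\ref{rigid}) give
\begin{equation}\label{eig}
\E_0\big\|(X_S-2)|\psi\rangle\big\|^2=\E_0\tau(X_S^3)-4H(0)+4\to0 .
\end{equation}
For $\ell=1,2$ and $S\in\mathcal{S}_\ell$, write
\[
X_S-1-4^\ell=\Delta'_S+4^\ell\avg_{S'}(X_{S'}-2),
\]
where $S'$ runs over the sets obtained by deleting $\ell$ qubits of
$S\cap M$. Here $\Delta'_S=\Delta_S$ for $\ell=1$, and
$\Delta'_S=\Delta_S+4\avg_i\Delta_{S\setminus i}$ for $\ell=2$. In both
cases $\E_\ell\tau({\Delta'_S}^2)\to0$. Multiply this identity by
$X_S\,\mathrm{sgn}(X_S-1-4^\ell)$ and apply $\tau$. The sign operator is
supported in $S$ and has norm at most one, so
\[
d(S)\leq\sqrt{\tau(X_S^2)\,\tau({\Delta'_S}^2)}
+4^\ell\avg_{S'}\big\|(X_{S'}-2)|\psi\rangle\big\| .
\]
By Eqs.~(\ref{rigid}) and (\ref{eig}), $\E_\ell\,d(S)\to0$ for
$\ell=1,2$. By complementation the same holds for $\ell=-1,-2$. We can
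therefore choose $S\in\mathcal{S}_{-1}$ and $i\in S\cap M$ with
\begin{equation}\label{small}
d(S)+d(S\setminus i)\to0 .
\end{equation}
In the sense measured by $d$, the nonzero eigenvalues of $X_S$ approach
$5/4$, and those of $X_{S\setminus i}$ approach $17/16$.

{\it Incompatible ranks.} Let $\Pi_1$ project onto the eigenvectors of
$X_S$ with eigenvalue at most $1/8$. Let $\Pi_2$ project onto those of
$X_{S\setminus i}$ with eigenvalue at least one. For all real $x\geq0$,
\[
\mathbf{1}_{x>1/8}\leq\tfrac45x+7x\,\big|x-\tfrac54\big|,\qquad
x\leq\tfrac{17}{16}\mathbf{1}_{x\geq1}+16x\,\big|x-\tfrac{17}{16}\big| .
\]
Hence $\tau(\Pi_1)\geq\frac15-7d(S)$ and
$\tau(\Pi_2)\geq\frac{16}{17}-16d(S\setminus i)$. The projector $\Pi$
onto the intersection of the two ranges satisfies
\begin{equation}\label{inter}
\tau(\Pi)\geq\tau(\Pi_1)+\tau(\Pi_2)-1\geq\frac{12}{85}-o(1).
\end{equation}
Put $W=(\frac54-X_S)_+$ and $W'=(X_S-\frac54)_+$. Then
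$W=\frac54-X_S+W'$ and $\tau(W')\leq d(S)$. Applying Eq.~(\ref{PP}) to
$W$ gives
\[
W+4X_{S\setminus i}\leq5+4\,\mathcal{E}_i(W').
\]
In every unit vector in the range of $\Pi$, the left side has
expectation at least $\frac98+4$. So $\mathcal{E}_i(W')$ has
expectation at least $1/32$ there. This operator is positive, and
therefore $\tau(\Pi)\leq32\,\tau(W')\leq32\,d(S)\to0$. This contradicts
Eq.~(\ref{inter}) and proves Eq.~(\ref{third}).

{\it Fidelity.} Fix $r$ and $c_0$ as in Eq.~(\ref{third}). For $|S|=n$
we have $e_{n-1}(S)=\tau((X_S-2)_+)$. Let $\bar e$ be the maximum of
this quantity over $\mathcal{S}_0$, and suppose $\bar e\leq1/2$. A few
very large eigenvalues could dominate the third moment without
affecting the fidelity, so we first remove them.

Choose one set $S_0=A\cup R_0$ in $\mathcal{S}_0$. In the Schmidt
decomposition across this cut, replace each $\lambda_i$ by
$\min\{\lambda_i,2/D\}$ and normalize. Denote the new state and its
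associated quantities by a tilde. Then
$|\langle\psi|\tilde\psi\rangle|^2\geq1-\bar e$ and
$\tilde X_{S_0}\leq4$. The quantity
$e_k(S)=\max_{0\leq Q\leq I}\tr\,Q(\rho_S-2^{-k}I)$ changes by at most
the trace distance of the states. Hence
\[
\tilde e_{n-1}(S)\leq\bar e+\sqrt{\bar e}\leq2\sqrt{\bar e}
\qquad\mbox{for all }S\in\mathcal{S}_0 .
\]
Eq.~(\ref{PP}) gives $\tilde X_A\leq4$ and then
$\tilde X_{A\cup R}\leq4^{r+1}$ for $|R|=r$. The other members of
$\mathcal{S}_0$ are the complements of these sets and obey the same
bound. For $0\leq x\leq4^{r+1}$,
\[
x^3=4x+x(x+2)(x-2)\leq4x+2\cdot16^{r+1}(x-2)_+ .
\]
Applying Eq.~(\ref{third}) to $|\tilde\psi\rangle$ yields
$c_0\leq4\cdot16^{r+1}\sqrt{\bar e}$. Thus, for every division $A,M,B$,
\[
\bar e\geq e_0:=\min\Big\{\frac12,\Big(\frac{c_0}{4\cdot16^{r+1}}\Big)^2\Big\}.
\]

Now choose the division uniformly at random, and then choose $S$
uniformly from $\mathcal{S}_0$. The result is a uniform $n$-set, and
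$|\mathcal{S}_0|\leq2\cdot4^r$. The average of $e_{n-1}(S)^2$ over all
balanced cuts is therefore at least $c=e_0^2/(2\cdot4^r)$. With
Eq.~(\ref{fid}) this proves Eq.~(\ref{nogo}). In particular
$K(n)\leq n-2$ for $n\geq r$, which completes the proof of
Eq.~(\ref{main}).

\section{Conclusions}

A $2n$-qubit resource teleports $n$ qubits across a cut known in
advance. We have shown that, for large $n$, not knowing the cut costs
exactly two qubits. The states in Eq.~(\ref{xi}) teleport $n-2$ qubits
perfectly across every balanced cut, while every resource has a
constant average error for $n-1$ qubits. We have also found states
whose half-system purities all lie strictly below the threshold of
Ref.~\cite{ZHZ2}. Our construction is probabilistic, and we have not
computed the constant $c$ or the size from which Eq.~(\ref{main})
holds.

If the teleported system may have any dimension, our bounds place the
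largest dimension that works on all balanced cuts between $2^n/4$ and
$2^n/(2+e_0)$. It would be interesting to decide whether the factor
$1/4$ is asymptotically sharp, and to find resources satisfying
Eq.~(\ref{edge}) that can be prepared efficiently.

\end{document}
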